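\documentclass[a4paper,reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Aff}{\operatorname{Aff}}
\newcommand{\KMS}{\operatorname{KMS}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dist}{\operatorname{dist}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\title[Equilibria at zero temperature]{Prescribing the equilibria at zero temperature: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Thomsen has shown that the KMS bundle and the sets of $\KMS_{\pm\infty}$ states of a periodic flow on a given simple unital infinite dimensional AF-algebra can be prescribed simultaneously. We give a short proof. It orders the underlying dimension group by a cone of functions which is closed under division, so that Riesz interpolation near zero temperature is given by a formula. The proof also covers bundles that are bounded in one or both directions.
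\end{abstract}

\maketitle

\section{Introduction}

A flow $\sigma$ on a unital separable $C^*$-algebra models the time evolution of a quantum system, and the $\beta$-KMS states of $\sigma$ model its equilibria at inverse temperature $\beta$, \cite{BR}. They form a Choquet simplex $S^\sigma_\beta$, and as $\beta$ varies these simplexes make up the KMS bundle of $\sigma$. Further states appear when the system is cooled. As in \cite{Th2}, which uses a relaxed form of a notion due to Connes and Marcolli, \cite{CM}, set
$$
\KMS_{\pm\infty}(\sigma) := \bigcap_{R>0}\ \overline{\bigcup_{\pm\beta\geq R} S^\sigma_\beta},
$$
with closures in the weak* topology. Thus $\KMS_{\pm\infty}(\sigma)$ is the compact metrizable space of all limits of sequences $\omega_n\in S^\sigma_{\beta_n}$ with $\beta_n\to\pm\infty$.

The question of which KMS bundles can occur goes back to Bratteli, Elliott, Herman and Kishimoto, \cite{BEH}, \cite{BEK1}, \cite{BEK2}. For flows on a given simple unital infinite dimensional AF-algebra it was settled by Elliott and Thomsen, \cite{ET}, and other algebras are treated in \cite{EST}, \cite{ES} and \cite{N}. In Theorem 3.1 of \cite{Th2} Thomsen went on to show that when the bundle is unbounded in both directions, the spaces $\KMS_{\pm\infty}(\sigma)$ can be prescribed as well, subject only to a necessary connectedness condition. The purpose of this paper is to give a simpler proof of his theorem, which is contained in Theorem \ref{main} below.

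We use no result from \cite{Th2}, nor do we use the realization theorem of \cite{ET}, which is reproved along the way. Besides standard facts on AF-algebras, crossed products and the Jiang--Su algebra $\mathcal Z$, we quote two general results on which \cite{Th2} also rests. They are the description of the KMS states of a dual flow (Proposition \ref{dual}) and the classification theorem (Theorem \ref{class}).

\subsection{On the methods}

The plan is that of \cite{BEH}, in the form it has in \cite{Th1}, \cite{ET} and \cite{Th2}. One constructs a dimension group with an automorphism, lifts the pair to a $C^*$-algebra, restricts the dual flow to a corner of the crossed product, and identifies the corner by classification. From \cite{ET} we also take the use of Laurent polynomials over $K_0$ to control the fibre over $0$. From \cite{Th2} we take the idea that a positive element should have a leading term whose coefficient is a strictly positive function on the space to be realized. The following points account for the gain in simplicity.

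\begin{itemize}
\item[(a)] In \cite{Th2} the group is built at each end of $\mathbb R$ from Laurent polynomials, with the help of lexicographic orders and an inductive limit, and the results are glued to a third group over $0$. We prescribe the leading term of a positive function and leave the lower order terms free. The positive functions are then closed under division, and one formula interpolates at both ends. The group itself is a direct sum of two terms.
\item[(b)] One compactness argument, Lemma \ref{dom}, shows that the group is directed, excludes invariant ideals, and locates the KMS states. No representing measures are needed.
\item[(c)] Lemma 3.4 of \cite{Th1}, which builds on \cite{Sa} and \cite{MS}, controls the traces of the crossed product by tensoring with a weakly Rohlin automorphism of $\mathcal Z$ and with $\id_{\mathcal Z}$. We borrow this device, but work directly with a tensor shift. Simplicity and the description of the traces then have short proofs, which need neither large denominators, proper outerness nor a Rohlin property.
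\end{itemize}

\section{On KMS bundles}\label{bundles}

A state $\omega$ is a \emph{$\beta$-KMS state} for $\sigma$ if it is $\sigma$-invariant and $\omega(ab)=\omega(b\sigma_{i\beta}(a))$ for all $b$ and all analytic $a$. In particular the $0$-KMS states are the invariant trace states. We write $T(B)$ for the set of trace states of a unital $C^*$-algebra $B$, and $\Aff K$ for the space of continuous affine real functions on a compact convex set $K$.

\begin{defn}[\cite{ET}]
Let $S$ be a second countable locally compact Hausdorff space and $\pi:S\to\mathbb R$ a continuous proper map whose fibres $S_\beta:=\pi^{-1}(\beta)$ are compact Choquet simplexes, possibly empty. Let $\mathcal A(S,\pi)$ be the space of continuous real functions on $S$ that are affine on each fibre. The pair $(S,\pi)$ is a \emph{proper simplex bundle} if $\mathcal A(S,\pi)$ separates the points of $S$. An \emph{isomorphism} of such bundles is a homeomorphism which intertwines the maps to $\mathbb R$ and is affine on each fibre.
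\end{defn}

The \emph{KMS bundle} of $\sigma$ is $S^\sigma=\{(\omega,\beta):\omega\in S^\sigma_\beta\}$, with the product topology and the projection to the second coordinate.

Let $(S,\pi)$ be a proper simplex bundle. Since $\pi$ is proper it is a closed map. Hence an open set which contains $S_\beta$ also contains $\pi^{-1}(U)$ for some open interval $U\ni\beta$. The next lemma is a special case of Lemma 2.2 in \cite{BEK2}.

\begin{lemma}\label{ext}
Let $U$ be a bounded open interval and $\beta\in U$. Every $a\in\Aff S_\beta$ extends to an element of $\mathcal A(S,\pi)$ supported in $\pi^{-1}(U)$.
\end{lemma}

\begin{proof}
A bounded functional on $\Aff S_\beta$ which kills the constants is a multiple of a difference of two point evaluations. Since $\mathcal A(S,\pi)$ contains the constants and separates points, its restrictions to $S_\beta$ are therefore dense in $\Aff S_\beta$. So if $a\neq0$ there is $f\in\mathcal A(S,\pi)$ with $\|a-f|_{S_\beta}\|\leq\|a\|/2$. After multiplying $f$ by $\chi\circ\pi$, where $\chi$ is a narrow bump function with $\chi(\beta)=1$, we have $|f|\leq2\|a\|$ on all of $S$. Repeating this with the remainder $a-f|_{S_\beta}$ gives a uniformly convergent series whose sum extends $a$. One more bump function adjusts the support.
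\end{proof}

Traces on non-unital algebras are understood to be non-zero, densely defined and lower semi-continuous. The following standard fact combines Lemma 3.1 of \cite{Th1} with Remark 3.3 of \cite{LN}; it is stated as Lemma 4.1 in \cite{ET}.

\begin{prop}\label{dual}
Let $\alpha'$ be an automorphism of a separable $C^*$-algebra $A'$. Let $C=A'\rtimes_{\alpha'}\mathbb Z$, with canonical unitary $u$ and conditional expectation $P:C\to A'$, and let $p\in A'$ be a projection which is full in $C$. Let $\sigma$ be the restriction to $pCp$ of the dual flow $au^k\mapsto e^{ikt}au^k$. Then $\tau\mapsto\tau\circ P|_{pCp}$ is a bijection from the traces $\tau$ on $A'$ with $\tau\circ\alpha'=e^{-\beta}\tau$ and $\tau(p)=1$ onto $S^\sigma_\beta$.
\end{prop}

\section{The main result}

\begin{thm}\label{main}
Let $B$ be a simple unital infinite dimensional AF-algebra, and let $(S,\pi)$ be a proper simplex bundle with $\pi^{-1}(0)$ affinely homeomorphic to $T(B)$. Let $D_+$ and $D_-$ be compact metric spaces such that, for each choice of sign,
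\begin{itemize}
\item[(i)] $D_\pm$ is non-empty if and only if $\pm\pi(S)$ is unbounded above, and
\item[(ii)] $D_\pm$ is connected if $\pm\pi(S)$ contains an interval $[r,\infty)$.
\end{itemize}
Then $B$ carries a $2\pi$-periodic flow $\sigma$ whose KMS bundle is isomorphic to $(S,\pi)$ and for which $\KMS_{\pm\infty}(\sigma)$ is homeomorphic to $D_\pm$.
\end{thm}

Theorem 3.1 of \cite{Th2} is the case where both spaces are non-empty; the possibility of a one-sided version is noted in the last section of that paper. From now on the data of Theorem \ref{main} are fixed, and $S_0$ is identified with $T(B)$.

\subsection{Preparations}

Give the Hilbert cube $Q=[0,1]^{\mathbb N}$ the metric $\sum_j2^{-j}|y_j-y'_j|$, and regard $D_+$ and $D_-$ as closed subsets of $Q$. The first lemma is an elementary form of the fact that every metric continuum is a remainder of the half-line, \cite{AB}, which serves the same purpose in \cite{Th2}.

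\begin{lemma}\label{curve}
There is a continuous map $\gamma=(\gamma_j)_{j\in\mathbb N}:S\to Q$, constant on fibres and zero on $\pi^{-1}([-1,1])$, such that $D_\pm$ is the set of limits of the convergent sequences $\gamma(s_n)$ with $\pi(s_n)\to\pm\infty$.
\end{lemma}

\begin{proof}
We define a continuous map on $\pi(S)$ and compose it with $\pi$. By symmetry it suffices to treat $\pi(S)\cap[0,\infty)$. If $D_+$ is empty, take the zero map. Otherwise choose a sequence $(d_n)$ in $D_+$ which clusters at every point of $D_+$.

If $\pi(S)$ contains an interval $[r,\infty)$, then $D_+$ is connected, so any two of its points are joined by finite chains in $D_+$ with arbitrarily small steps. By inserting such chains we arrange that $\dist(d_n,d_{n+1})\to0$. Take the map which is $0$ on $[0,1]$, sends $n+1$ to $d_n$, and is affine between consecutive integers.

If not, there are numbers $1<r_1<r_2<\cdots$ outside $\pi(S)$, tending to infinity, such that each $(r_n,r_{n+1})$ meets $\pi(S)$. Take the map which is $0$ on $[0,r_1)$ and $d_n$ on $(r_n,r_{n+1})$.
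\end{proof}

Set $x:=e^{-\pi}$, a positive function on $S$. We call a continuous function $f:S\to\mathbb R$ \emph{regular} if for each sign there are $n\in\mathbb Z$ and a strictly positive $k\in C(Q)$ such that
\begin{equation}\label{reg}
\frac{f(s)}{x(s)^n\,k(\gamma(s))}\to1\quad\text{as }\pi(s)\to\pm\infty .
\end{equation}
At an end where $\pi(S)$ is bounded this is no condition. Let $\mathcal P$ be the set of strictly positive regular functions; they need not be affine on fibres. Then $\mathcal P$ contains $x$ and the positive constants, and
\begin{equation}\label{semifield}
\mathcal P\ \text{is closed under sums, products and quotients.}
\end{equation}
Indeed, for products and quotients this is clear. Since each $k$ is bounded and bounded away from zero, a sum is asymptotic at either end to its dominant term if the two exponents differ, and to $x^n\,(k_1+k_2)\circ\gamma$ if they agree.

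Let $\mathcal F$ be the space of those $f\in\mathcal A(S,\pi)$ that are constant on $S_\beta$ for all large $|\beta|$ and are $O(e^{m|\pi|})$ for some $m$. Let $\mathcal V$ be the subspace of those $f\in\mathcal F$ that vanish on a neighbourhood of $S_0$. Note that $\gamma_j\in\mathcal V$, and that multiplication by $x$, $x^{-1}$ and $(1-x)^{-1}$ maps $\mathcal V$ to itself.

\begin{lemma}\label{dom}
Let $f\in\mathcal F$ and let $w\geq0$ be regular. If $f>0$ on the zero set of $w$, then $f+M(x^n+x^{-n})w\in\mathcal P$ for some $M,n\in\mathbb N$.
\end{lemma}

\begin{proof}
Outside a compact set $w\geq e^{-m|\pi|}$ for some $m$. We can therefore fix $n$ such that $f=o((x^n+x^{-n})w)$ at infinity. Then $f_M:=f+M(x^n+x^{-n})w$ is regular for every $M\in\mathbb N$, so the sets $\{f_M\leq0\}$ are compact. They decrease and have empty intersection. Hence one of them is empty.
\end{proof}

\subsection{The dimension group}

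Let $H=K_0(B)$, a countable torsion free group, and let $\theta:H\to\Aff S_0$ be the pairing with traces. Since $B$ is simple and infinite dimensional, $\theta(H)$ is dense in $\Aff S_0$; see Theorem 4.11 in \cite{GH}. Applying Lemma \ref{ext} to a vector space basis containing $1$ gives a linear map $L:\Aff S_0\to\mathcal F$ such that $L(a)|_{S_0}=a$, $L(1)=1$, and each $L(a)$ is constant outside a compact set.

\begin{lemma}\label{interp}
Let $f_1,f_2,g_1,g_2\in\mathcal F$ with $g_j-f_i\in\mathcal P$ for all $i,j$. There are $a\in H$ and $f\in\mathcal V$ such that $h=L\theta(a)+f$ satisfies $h-f_i\in\mathcal P$ and $g_j-h\in\mathcal P$ for all $i,j$.
\end{lemma}

\begin{proof}
Say that a continuous function $h$ on $S$ \emph{fits} over $U\subseteq\mathbb R$ if on each fibre $S_\beta$, $\beta\in U$, it is affine and satisfies $f_i<h<g_j$ for all $i,j$.

Put $d=(g_1-f_1)+(g_2-f_2)\in\mathcal P$ and $h_\infty=(g_1g_2-f_1f_2)/d$. Then
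\begin{equation}\label{formula}
h_\infty-f_i=\frac{(g_1-f_i)(g_2-f_i)}{d},\qquad
g_j-h_\infty=\frac{(g_j-f_1)(g_j-f_2)}{d},
\end{equation}
and these functions lie in $\mathcal P$ by \eqref{semifield}. (This is the familiar refinement $a_ib_j/(a_1+a_2)$ of an equation $a_1+a_2=b_1+b_2$, written as an interpolation.) Choose $R>0$ such that the four given functions are constant on $S_\beta$ when $|\beta|>R$. Then $h_\infty$ fits over $U_\infty:=\{|\beta|>R\}$.

Let $|\beta|\leq R$. As $S_\beta$ is a simplex, $\Aff S_\beta$ has Riesz interpolation for strict inequalities, \cite[Lemma 3.1]{EHS}. So by Lemma \ref{ext} some $h_\beta\in\mathcal A(S,\pi)$ fits over $\{\beta\}$. Since $\theta(H)$ is dense we can take $h_0=L\theta(a)$ with $a\in H$. Each $h_\beta$ fits over a bounded open interval $U_\beta\ni\beta$, and we arrange that $0\notin U_\beta$ when $\beta\neq0$.

Now $U_\infty$ and finitely many of the $U_\beta$ cover $\mathbb R$. Let $(\chi_l)$ be a partition of unity with supports in the members $U_l$ of this finite cover, and set
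$$
h=\sum_l(\chi_l\circ\pi)\,h_l .
$$
Then $h$ fits over $\mathbb R$, and $h=h_\infty$ outside a compact set. Hence $h\in\mathcal F$, and $h-f_i,\ g_j-h\in\mathcal P$ by \eqref{formula}. Finally $\chi_0=1$ near $0$, so $f:=h-h_0$ lies in $\mathcal V$.
\end{proof}

Let $H[X^{\pm1}]$ be the group of Laurent polynomials with coefficients in $H$. For $g=(\sum_na_nX^n,f)\in H[X^{\pm1}]\oplus\mathcal V$ define
$$
\widehat g:=\sum_nx^nL\theta(a_n)+f\ \in\ \mathcal F .
$$
Choose a countable subgroup $V\subseteq\mathcal V$ with the following properties.
\begin{itemize}
\item[(V1)] $V$ contains all the $\gamma_j$, and a uniformly dense subset of the compactly supported elements of $\mathcal V$.
\item[(V2)] $V$ is invariant under multiplication by $x$, $x^{-1}$ and $(1-x)^{-1}$.
\item[(V3)] If the four functions in Lemma \ref{interp} have the form $\widehat g$ with $g\in H[X^{\pm1}]\oplus V$, then $f$ can be taken in $V$.
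\end{itemize}
To find $V$, start with a countable subgroup satisfying (V1), which exists because $C_0(S)$ is separable. For a countable subgroup, (V2) and (V3) call for only countably many new elements. Adjoin them, repeat, and take the union. Set
$$
\Gamma:=H[X^{\pm1}]\oplus V,\qquad \Gamma^+:=\{g\in\Gamma:\widehat g\in\mathcal P\}\cup\{0\},
$$
and put $\rho(\xi,f):=(X\xi,xf)$ and $v:=([1_B],0)$. Then $\widehat{\rho(g)}=x\widehat g$ and $\widehat v=1$. In particular $\rho$ is an automorphism of $\Gamma$ with $\rho(\Gamma^+)=\Gamma^+$, and $v\in\Gamma^+$.

\begin{lemma}\label{group}\
\begin{itemize}
\item[(a)] $(\Gamma,\Gamma^+)$ is a countable dimension group: it is directed, unperforated and has Riesz interpolation.
\item[(b)] Its only $\rho$-invariant order ideals are $\{0\}$ and $\Gamma$.
\item[(c)] $\id-\rho$ is injective, and $a\mapsto(a,0)$ induces an isomorphism from $H$ onto $\Gamma/(\id-\rho)\Gamma$.
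\end{itemize}
\end{lemma}

\begin{proof}
By \eqref{semifield}, $\Gamma^+$ defines a partial order, which is unperforated because $\Gamma$ is torsion free. An interpolation problem in which one of the four inequalities is an equality is trivial, and all others are solved by (V3). If $g\in\Gamma^+\setminus\{0\}$ and $g'\in\Gamma$, Lemma \ref{dom} with $f=-\widehat{g'}$ and $w=\widehat g$ gives
$$
g'\leq M(\rho^n(g)+\rho^{-n}(g))
$$
for some $M,n$. This shows that $\Gamma$ is directed and proves (b). For (c), note that $1-x$ acts bijectively on $V$, while $1-X$ acts injectively on $H[X^{\pm1}]$ with cokernel $H$.
\end{proof}

\subsubsection{Further properties of $\Gamma$}

The next two lemmas will determine the KMS states and their limits, respectively.

\begin{lemma}\label{eigen}
Let $\phi:\Gamma\to\mathbb R$ be a positive homomorphism with $\phi(v)=1$ and $\phi\circ\rho=e^{-\beta}\phi$. There is a unique $s\in S_\beta$ such that $\phi(g)=\widehat g(s)$ for all $g\in\Gamma$.
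\end{lemma}

\begin{proof}
Put $t=e^{-\beta}$. We first show that
\begin{equation}\label{local}
\widehat g>0\text{ on }S_\beta\quad\Longrightarrow\quad\phi(g)\geq0 .
\end{equation}
The function $w=(x-t)^2$ is regular and its zero set is $S_\beta$. So Lemma \ref{dom} yields a real Laurent polynomial $q$ with $q(t)=0$ and $\widehat g+q(x)\in\mathcal P$. For $N\in\mathbb N$ let $q_N$ be obtained by rounding the coefficients of $Nq$ up to the nearest integers. Then $N\widehat g+q_N(x)\in\mathcal P$ by \eqref{semifield}, so $Ng+q_N(\rho)v\in\Gamma^+$ and $N\phi(g)+q_N(t)\geq0$. Since $q_N(t)/N\to q(t)=0$, this proves \eqref{local}.

If $S_\beta$ were empty, \eqref{local} would apply to $g=-v$. So $S_\beta\neq\emptyset$. Applying \eqref{local} to $mv\pm ng$, where $m,n\in\mathbb N$ and $m/n>\sup_{S_\beta}|\widehat g|$, we get $|\phi(g)|\leq\sup_{S_\beta}|\widehat g|$. The functions $\widehat g|_{S_\beta}$ form a dense subgroup of $\Aff S_\beta$. For $\beta=0$ this holds because $\theta(H)$ is dense, and for $\beta\neq0$ it follows from (V1) and Lemma \ref{ext}. Thus $\phi$ induces a continuous additive, hence linear, functional on $\Aff S_\beta$, which has norm one and sends $1$ to $1$. Such a functional is evaluation at a unique point of $S_\beta$.
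\end{proof}

Let $\Gamma_v:=\{g\in\Gamma:-Nv\leq g\leq Nv\text{ for some }N\in\mathbb N\}$.

\begin{lemma}\label{bounded}\
\begin{itemize}
\item[(a)] $\Gamma_v$ contains $(a,0)$ for all $a\in H$ and $(0,\gamma_j)$ for all $j$.
\item[(b)] If $g\in\Gamma_v$ and $D_\pm\neq\emptyset$, there is $k_g^\pm\in C(Q)$ such that $\widehat g-k_g^\pm\circ\gamma\to0$ as $\pi\to\pm\infty$.
\end{itemize}
\end{lemma}

\begin{proof}
For the elements $g$ listed in (a) there is $k\in C(Q)$ with $\widehat g=k\circ\gamma$ outside a compact set. Hence $N\pm\widehat g\in\mathcal P$ for large $N$.

For (b), let $-Nv\leq g\leq Nv$. The function $f=\widehat g+N+1$ lies in $\mathcal P$ and satisfies $1\leq f\leq2N+1$. So its exponent in \eqref{reg} is $n=0$, and $k_g^\pm=k-N-1$ will do.
\end{proof}

\subsection{The crossed product}

By \cite{EHS} and \cite{E} there are a stable AF-algebra $A$ with ordered $K_0$-group $\Gamma$, an automorphism $\alpha$ of $A$ with $\alpha_*=\rho$, and a projection $p\in A$ with $[p]=v$. Recall that the ideals of $A$ correspond to the order ideals of $\Gamma$, that its traces correspond to the non-zero positive homomorphisms $\Gamma\to\mathbb R$, and that $K_0(pAp)=\Gamma_v$.

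The Jiang--Su algebra $\mathcal Z$ is unital, simple, separable, nuclear and infinite dimensional. It satisfies the UCT and has a unique trace state $\tr$, and $\mathbb C\subseteq\mathcal Z$ induces an isomorphism in $K$-theory. It is isomorphic to its own finite and countable tensor powers, and it is absorbed by every simple unital infinite dimensional AF-algebra. For all this see \cite{JS}. Set
$$
Z:=\mathcal Z\otimes\bigotimes_{n\in\mathbb Z}\mathcal Z\ \cong\ \mathcal Z .
$$
For $z\in\mathcal Z$ let $z_n\in Z$ be the copy of $z$ in position $n$. Let $\lambda$ be the automorphism of $Z$ which fixes the first factor and satisfies $\lambda(z_n)=z_{n+1}$. Define
$$
C:=(A\otimes Z)\rtimes_{\alpha\otimes\lambda}\mathbb Z,\qquad E:=pCp,
$$
and let $\sigma$ be the restriction of the dual flow to $E$. It is $2\pi$-periodic. Here $A$ is identified with $A\otimes1$, elements of $Z$ act as multipliers of $C$, and $u$ and $P$ are as in Proposition \ref{dual}. An element of $A\otimes Z$ is \emph{local} if it involves only finitely many tensor factors of $Z$.

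Since $A$ is AF and $Z$ is simple with a unique trace state, the ideals of $A\otimes Z$ have the form $J\otimes Z$, and its traces have the form $\tau\otimes\tr$ with $\tau$ a trace on $A$.

\begin{lemma}\label{simple}
$C$ is simple.
\end{lemma}

\begin{proof}
Let $I\neq C$ be a closed ideal. By Lemma \ref{group}(b) the invariant ideal $I\cap(A\otimes Z)$ is zero, so the quotient map $\kappa:C\to C/I$ is isometric on $A\otimes Z$. Consider $c=\sum_{|k|\leq K}c_ku^k$ with all $c_k$ local. Choose positive elements $a,b\in\mathcal Z$ of norm one with $ab=0$, and put $y=a_Nb_{N+1}\cdots b_{N+K}$, where $N$ lies beyond all positions involved in the $c_k$. Then $y\lambda^k(y)=0$ for $0<|k|\leq K$, so $ycy=c_0y^2$. Hence
$$
\|P(c)\|=\|c_0y^2\|=\|\kappa(ycy)\|\leq\|\kappa(c)\| .
$$
By density $\|P(c)\|\leq\|\kappa(c)\|$ for all $c\in C$. Thus $P(I)=0$, and $I=0$ because $P$ is faithful.
\end{proof}

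\begin{lemma}\label{traces}
Every trace state $\tau$ on $E$ is $\sigma$-invariant.
\end{lemma}

\begin{proof}
It suffices to show that $\tau(c)=0$ when $c=pbu^kp$ with $b$ local and $k\neq0$. Take a non-scalar unitary $z\in\mathcal Z$. Since $\tr$ is faithful, $\mu:=|\tr(z)|^2<1$. Put $w_n=pz_nz_{n+k}^*$. For large $n$ we have $(pz_n)c(pz_n)^*=w_nc$, and so $\tau(c)=\tau(w_nc)$.

On $pZ\cong Z$ the state $\tau$ is the product trace. As $n$ runs through the positive multiples of $2|k|$, the elements $w_n-\mu p$ therefore form a bounded orthogonal sequence in the GNS space of $\tau$, and such a sequence tends weakly to zero. Hence $\tau(c)=\lim_n\tau(w_nc)=\mu\tau(c)$, and $\tau(c)=0$.
\end{proof}

\subsection{Identifying the bundle and the spaces $D_\pm$}

For $s\in S$ let $\tau_s$ be the trace on $A$ which induces the positive homomorphism $g\mapsto\widehat g(s)$ on $\Gamma$. Then $\tau_s(p)=1$ and $\tau_s\circ\alpha=e^{-\pi(s)}\tau_s$. Put
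$$
\omega_s:=(\tau_s\otimes\tr)\circ P|_E .
$$
The projection $p$ is full by Lemma \ref{simple}. So by Proposition \ref{dual} and Lemma \ref{eigen}, the map $s\mapsto\omega_s$ is a bijection from $S_\beta$ onto $S^\sigma_\beta$ for every $\beta\in\mathbb R$.

All the $\omega_s$ lie in the compact convex set
$$
\mathcal T:=\{(\tau\otimes\tr)\circ P|_E:\ \tau\in T(pAp)\}.
$$
For $\omega\in\mathcal T$ let $\omega_*:\Gamma_v\to\mathbb R$ be the homomorphism induced by the trace $\omega|_{pAp}$. The map $\omega\mapsto\omega_*$ is continuous and affine, and it is injective because $pAp$ is AF. It is therefore an affine homeomorphism from $\mathcal T$ onto a closed subset of the product space $\mathbb R^{\Gamma_v}$. By construction
\begin{equation}\label{eval}
(\omega_s)_*(g)=\widehat g(s),\qquad g\in\Gamma_v .
\end{equation}

\begin{prop}\label{recover}
The map $s\mapsto(\omega_s,\pi(s))$ is an isomorphism from $(S,\pi)$ onto the KMS bundle of $\sigma$, and $\KMS_{\pm\infty}(\sigma)$ is homeomorphic to $D_\pm$.
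\end{prop}

\begin{proof}
The map is bijective, and by \eqref{eval} it is continuous and affine on fibres. By compactness it is a homeomorphism over each interval $[-n,n]$, and hence a homeomorphism.

For the second statement we treat the plus sign; the other is the same. If $D_+$ is empty, then $\pi(S)$ is bounded above and $\KMS_\infty(\sigma)$ is empty. Otherwise define
$$
\Psi:D_+\to\mathbb R^{\Gamma_v},\qquad \Psi(d)(g)=k_g^+(d),
$$
with $k_g^+$ from Lemma \ref{bounded}. For $g=(0,\gamma_j)$ we take $k_g^+$ to be the $j$-th coordinate of $Q$. Then $\Psi$ is continuous and injective, so $\Psi(D_+)$ is homeomorphic to $D_+$. By \eqref{eval},
\begin{equation}\label{limit}
\pi(s_n)\to\infty\ \text{ and }\ \gamma(s_n)\to d\quad\Longrightarrow\quad(\omega_{s_n})_*\to\Psi(d).
\end{equation}
By Lemma \ref{curve} every $d\in D_+$ arises from such a sequence. Conversely, every sequence with $\pi(s_n)\to\infty$ has a subsequence along which $\gamma$ converges, and the limit lies in $D_+$. Hence $\omega\mapsto\omega_*$ maps $\KMS_\infty(\sigma)$ homeomorphically onto $\Psi(D_+)$.
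\end{proof}

\subsection{The Elliott invariant of the corner}

We use the classification theorem in the following form; see Corollary D of \cite{CETWW} or Theorem A of \cite{CGSTW}. The order on $K_0$ does not appear because it is determined by the remaining data, \cite[Corollary 4.10]{R}.

\begin{thm}\label{class}
Two unital, simple, separable, nuclear, $\mathcal Z$-stable $C^*$-algebras in the UCT class are isomorphic if there are an isomorphism of their $K_1$-groups, an isomorphism of their $K_0$-groups preserving the class of the unit, and an affine homeomorphism of their tracial state spaces, such that the last two preserve the pairing between $K_0$ and traces.
\end{thm}

\begin{lemma}\label{iso}
$E$ is isomorphic to $B$.
\end{lemma}

\begin{proof}
Both algebras are unital, simple and separable, and $B$ is nuclear, $\mathcal Z$-stable and in the UCT class. Nuclearity and the UCT pass from $A\otimes Z$ to the crossed product $C$ and to its full corner $E$, \cite[22.3.5]{Bl}. Since $\lambda$ fixes the first factor of $Z$, that copy of $\mathcal Z$ is a tensor factor of $E$. So $E$ is $\mathcal Z$-stable.

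The equivariant inclusion $A\subseteq A\otimes Z$ and the inclusion $E\subseteq C$ induce isomorphisms in $K$-theory. The Pimsner--Voiculescu sequence, \cite{PV}, and Lemma \ref{group}(c) therefore show that $K_1(E)=0=K_1(B)$, and that the composition
$$
\iota:\ H\xrightarrow{\ a\mapsto(a,0)\ }\Gamma_v=K_0(pAp)\longrightarrow K_0(E)
$$
is an isomorphism. It sends $[1_B]$ to $[p]$.

By Lemma \ref{traces} we have $T(E)=S^\sigma_0$. So by Proposition \ref{recover}, $s\mapsto\omega_s$ is an affine homeomorphism from $S_0=T(B)$ onto $T(E)$. By \eqref{eval} the pairing of $\omega_s$ with $\iota(a)$ is $L\theta(a)(s)=\theta(a)(s)$, which is the pairing of $s$ with $a$. Now Theorem \ref{class} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Transfer $\sigma$ to $B$ by Lemma \ref{iso}. The resulting flow has the required properties by Proposition \ref{recover}.
\end{proof}

\section{Concluding remarks}

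\begin{itemize}
\item Take $S=\mathbb Z$, let $\pi$ be the inclusion, and let $B$ be the CAR algebra. Then condition (ii) is void. We recover Thomsen's observation that every pair of non-empty compact metric spaces is realized on the CAR algebra by flows which all have the same KMS bundle.

\item Suppose that $\pi(S)$ contains an interval $[r,\infty)$. Since $\gamma$ is constant on fibres, \eqref{limit} shows that any family $\omega_\beta\in S^\sigma_\beta$, $\beta\geq r$, clusters at every point of $\KMS_\infty(\sigma)$ as $\beta\to\infty$. Unless $D_+$ is a single point, no such family converges. The flows constructed here then have no $\KMS_\infty$ states in the original, stricter sense of \cite{CM}.

\item As in \cite{Th2}, the classification theorem is needed to identify the algebra, and it is used for nothing else. The flow on the simple unital algebra $E$, with the prescribed bundle and the prescribed spaces $D_\pm$, is obtained without it.
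\end{itemize}

\end{document}
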